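\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\der}{\vdash}
\newcommand{\II}{\mathbb{I}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Pu}{\mathsf{P}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\sone}{\mathsf{S^1}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\Glue}{\mathsf{Glue}}
\newcommand{\Equiv}{\mathsf{Equiv}}
\newcommand{\comp}{\mathsf{comp}}
\newcommand{\Contr}{\mathsf{Contr}}
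\newcommand{\isProp}{\mathsf{isProp}}
\newcommand{\isContr}{\mathsf{isContr}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\rin}{\mathsf{in}}
\newcommand{\rout}{\mathsf{out}}
\newcommand{\intro}{\mathsf{intro}}
\newcommand{\match}{\mathsf{match}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\id}{\mathrm{id}}

\title{Canonicity and Resizing in Cubical Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove canonicity for cubical type theory extended with a universe
  that is impredicative, univalent, and itself small.  In this system
  every double-negation stable proposition can be resized, and so can
  the type of these propositions.  We also show that canonicity does
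  not extend to Voevodsky's resizing rules.  Each of the two rules
  yields a closed natural number whose evaluation diverges, and no
  further computation rules can restore canonicity for types.  In the
  presence of one contractible higher inductive type, the rule that
  all propositions are small is inconsistent with univalence.
\end{abstract}

\maketitle

\section{Introduction}

Cubical type theory~\cite{CCHM} gives computation rules for the
Univalence Axiom, and Huber~\cite{Huber} showed that these rules
suffice to compute: if $I$ is a context of names and $I \der u : \N$,
then $u$ is judgmentally equal to a unique numeral.  Canonicity has
since been proved for Cartesian cubical type theory~\cite{AFH}, for a
schema of higher inductive types~\cite{CH}, and without a reduction
relation~\cite{CHS}.  Sterling and Angiuli~\cite{SA} obtained
normalization for the Cartesian system.

All of these results concern predicative theories.  Univalent
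mathematics is often developed impredicatively, by means of
Voevodsky's \emph{resizing rules}~\cite{Voe}, and Huber's paper ends by
asking about canonicity in their presence.  Some forms of
impredicativity have cubical models: Uemura~\cite{Uemura} constructed
an impredicative univalent universe, and Swan~\cite{Swan} a classifier
for double-negation stable propositions.  We know of no canonicity
theorem for either.  For the resizing rules themselves, de~Jong and
Escard\'o~\cite[Section~1.1]{dJE} list both normalization and
consistency with univalence as open problems; see
also~\cite[Section~2.13.2]{Tosun}.

This paper extends canonicity to an impredicative theory and answers
Huber's question.  Our theory $\TT$ contains the system of~\cite{Huber},
a hierarchy of universes $\U_n$, and a univalent universe $\Pu$ which
is closed under products over \emph{arbitrary} types and is itself an
element of $\U_0$.  It proves resizing for double-negation stable
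propositions (Proposition~\ref{prop:notnot}).  We show that in a
context of names every natural number of $\TT$ equals a unique numeral,
and every type equals an introduced type whose outer form is uniquely
determined (Corollary~\ref{cor:canonicity}).

One would like the same result with resizing rules for all
propositions.  We show that this is impossible.  With either of
Voevodsky's rules there is a closed natural number whose evaluation
diverges, and canonicity for types fails in every recursively axiomatized
extension (Theorem~\ref{thm:diverge}).  Moreover, $\TT$ contains a
contractible higher inductive type $\V$ such that univalence, $\V$, and
the rule that propositions are small are together \emph{inconsistent}
(Theorem~\ref{thm:inconsistent}).  These arguments also apply to
homotopy type theory in the style of~\cite{HoTT}.  They do not apply to
the resizing \emph{axiom}, which involves no judgmental equality.

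The ideas are as follows.  For canonicity we use the proof-relevant
computability method of Coquand, Huber, and Sattler~\cite{CHS}, and the
predicative part of Section~\ref{sec:structures} is an external version
of their construction.  The new point is that elements of $\Pu$ can be
given proof-irrelevant predicates, as in Girard's method of candidates
and in Coquand's treatment of a non-univalent sort of
propositions~\cite{CoqProp}.  Such predicates are closed under glueing
and form a small set, even when their composition structure is
included.

The negative results start from the fact that the type of contractible
types is contractible.  Once resized it becomes a type of all types,
in which we can run Coquand's variant~\cite{CoqVar} of Hurkens'
paradox~\cite{Hurkens}.  All types involved are inhabited, so this gives
divergence but no contradiction.  Using $\V$ we adapt the paradox of
trees~\cite{CoqTrees} to get \emph{judgmental} fixed points in
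contractible types, and these contradict univalence.  A different
failure of normalization, caused by impredicativity together with
proof-irrelevant equality, was found by Abel and Coquand~\cite{AC}.

Section~\ref{sec:theory} presents $\TT$.  Section~\ref{sec:structures}
defines computability structures, and Section~\ref{sec:soundness}
derives canonicity from their soundness.  Section~\ref{sec:resizing}
treats the resizing rules, and the last section says what remains open.
We take the rules of~\cite{CCHM} as known and use the notation
of~\cite{Huber}.  In particular, $=$ between expressions is always
judgmental equality.

\section{The Type Theory}
\label{sec:theory}

We start from the system of~\cite{CCHM} with dependent path types, the
circle, and propositional truncation as in~\cite[Section~5]{Huber}.  We
take a cumulative hierarchy $\U_0 : \U_1 : \cdots$ of universes, each
closed under these type formers, and call the elements of $\U_0$
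\emph{small}.  The theory $\TT$ has three further ingredients.

The first is the universe $\Pu$:
\[
  \frac{\Gamma \der}{\Gamma \der \Pu : \U_0}
  \qquad
  \frac{\Gamma \der A : \Pu}{\Gamma \der A : \U_0}
  \qquad
  \frac{\Gamma \der A \qquad \Gamma, x : A \der B : \Pu}
       {\Gamma \der (x : A) \to B : \Pu}
\]
There is no restriction on $A$ in the last rule.  A $\Sigma$-, $\Path$-,
or $\Glue$-type is in $\Pu$ if its component types are.  Composition in
$\Pu$ is given by the usual equation for universes,
\begin{equation}
  \label{eq:compU}
  \comp^i\,\Pu\,[\phi \mapsto u]\,u_0 =
  \Glue\,[\phi \mapsto (u(i1), \op{equiv}^i\,u(i/1-i))]\,u_0 ,
\end{equation}
so $\Pu$ is univalent by~\cite[Section~7]{CCHM}.

The second is an empty type $\N_0 : \Pu$ which eliminates into all
types.  We write $\neg A$ for $A \to \N_0$.

The third is only needed for Section~\ref{sec:inconsistency}.  Put
\[
  \Contr := (X : \U_0) \times \isContr\,X .
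\]
The higher inductive type $\V : \U_1$ has the constructors
\begin{align*}
  &\op{leaf} : \V,\\
  &\op{sup}\,X\,g : \V && \text{for } X : \Contr,\ g : X.1 \to \V,\\
  &\op{squash}\,u\,v\,r : \V && \text{for } u, v : \V,\ r : \II,
\end{align*}
where $\op{squash}\,u\,v\,0 = u$ and $\op{squash}\,u\,v\,1 = v$.  Thus
$\V$ is a contractible type with a recursive point constructor.  As for
the circle, $\comp^i\,\V$ counts as a constructor.  The dependent
eliminator takes a case $l$ for $\op{leaf}$, a case $s$ for $\op{sup}$,
and a case for $\op{squash}$, and it satisfies
\[
  \op{elim}\,\op{leaf} = l, \qquad
  \op{elim}\,(\op{sup}\,X\,g) = s\,X\,g\,(\lambda x.\,\op{elim}\,(g\,x)).
\]
On $\op{squash}$ and $\comp$ it computes like the eliminators of the
truncation and the circle, respectively.

As in~\cite{CHS}, we read the rules as a generalized algebraic theory,
and by the syntax we mean its initial model: well-typed annotated
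expressions modulo judgmental equality.  Decodings and inclusions of
universes commute with the type formers and are left implicit.

We write $I,J,K$ for contexts of names.  A type in such a context is
\emph{introduced} if its outer form is one of $\N$, $\N_0$, $\Pu$,
$\U_n$, $\Pi$, $\Sigma$, $\Path$, $\sone$, $\lVert\cdot\rVert$, $\V$,
or is $\Glue$ with a formula $\phi \neq 1$.  We call this outer form
its \emph{head}.

\begin{proposition}
  \label{prop:notnot}
  For every $n$, the theory $\TT$ proves that each $\neg\neg$-stable
  proposition in $\U_n$ is equivalent to a small type, and that the
  type of all these propositions is equivalent to a small type.
\end{proposition}
\begin{proof}
  A stable proposition $A : \U_n$ is equivalent to $\neg\neg A$, which
  is a stable proposition in $\Pu$.  The type
  $(X : \Pu) \times \isProp\,X \times (\neg\neg X \to X)$ is small.
  Its inclusion into the corresponding type for $\U_n$ has the inverse
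  $A \mapsto \neg\neg A$.  This follows from univalence of $\Pu$ and
  $\U_n$, since being a stable proposition is a proposition.
\end{proof}

The second statement is known as $\Omega_{\neg\neg}$-resizing.  By an
argument of Swan it is unprovable in predicative univalent type
theory~\cite[Section~2.3]{dJE2}.

\section{Computability Structures}
\label{sec:structures}

In this section we equip the syntax with computability data and check
that all rules of $\TT$ preserve them.  We work in ZFC with
Grothendieck universes $\cV_0 \in \cV_1 \in \dots \in \cV_\omega$,
where $\NN \in \cV_0$.  Syntactic objects are coded by natural numbers.

\begin{definition}
  \label{def:structure}
  A \emph{computability structure} $\cA$ on a type $I \der A$ consists
  of the following data.
  \begin{enumerate}
  \item[(a)] For $f \colon J \to I$ and $J \der a : Af$, a set
    $\cA(f,a) \in \cV_\omega$ of \emph{witnesses} for $a$, with
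    functorial restriction maps $\cA(f,a) \to \cA(fg,ag)$.  A witness
    for a partial term $J,\phi \der u : Af$ is a family
    $u'_g \in \cA(fg,ug)$, indexed by the $g \colon K \to J$ with
    $\phi g = 1$, which is \emph{natural}, that is, commutes with
    restriction.
  \item[(b)] An operation which takes $f \colon J,i \to I$,
    $\phi \in \FF(J)$, terms
    \[
      J,i,\phi \der u : Af, \qquad
      J \der u_0 : Af(i0)[\phi \mapsto u(i0)],
    \]
    and witnesses $u'$, $u_0'$ such that $u_0'$ agrees with $u'(i0)$ on
    $\phi$, and returns a witness for
    $\comp^i\,(Af)\,[\phi \mapsto u]\,u_0$.  It commutes with
    substitutions in $J$ and renaming of $i$, and returns $u'(i1)$ if
    $\phi = 1$.
  \item[(c)] For each $f \colon J \to I$, a head $\op{hd}(f)$ such that
    $Af$ equals an introduced type with this head.
  \end{enumerate}
  The structure has \emph{level} $n$ if all $\cA(f,a)$ lie in $\cV_n$.
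  It is \emph{thin} if all $\cA(f,a)$ are subsets of $\{\emptyset\}$.
  Precomposition with $f$ gives a structure $\cA f$ on $Af$.
\end{definition}

\begin{lemma}
  \label{lem:size}
  The structures of level $n$ on $I \der A$ form a set in $\cV_{n+1}$.
  The thin structures form a set in $\cV_0$.
\end{lemma}
\begin{proof}
  A structure of level $n$ is an element of $\cV_n$, which gives the
  first claim.  In a thin structure, (a) is determined by the set of
  pairs $(f,a)$ that have a witness, and (b) is determined by (a).
  Hence thin structures are parametrized by a subset of a countable set
  and a function between countable sets.  Each of them lies in $\cV_0$,
  and there are at most continuum many.
\end{proof}

Let $|\Gamma|$ be the cubical set whose $I$-cubes are the substitutions
$I \to \Gamma$.  A \emph{computable context} is a context $\Gamma$
together with a cubical set $G$ and a map $G \to |\Gamma|$.  For
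$\gamma \in G(I)$ we write $A\gamma$, $a\gamma$, $\phi\gamma$ for the
instances under the image of $\gamma$.  A \emph{computable substitution}
is a substitution together with a map of cubical sets lying over it.

A \emph{computable type} over $(\Gamma,G)$ is a type $\Gamma \der A$
together with structures $\cA_\gamma$ on $A\gamma$ such that
$\cA_{\gamma f} = \cA_\gamma f$.  We write $\cA(\gamma,a)$ for
$\cA_\gamma(\id,a)$.  If only the data~(a) are given, we speak of a
\emph{pretype}.  A \emph{computable term} of a type or pretype is a term
$\Gamma \der a : A$ with a natural family
$a'_\gamma \in \cA(\gamma,a\gamma)$.  Substitution acts by
precomposition.  Interval expressions, face formulas, and their
equalities are those of the syntax.

\begin{lemma}
  \label{lem:basic}
  The rules for contexts, substitutions, and systems hold for computable
  types and terms, as do the typing and boundary rules for composition.
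\end{lemma}
\begin{proof}
  Over the empty context we take the terminal cubical set.  Over
  $\Gamma,x:A$ we take the triples $(\gamma,a,a')$ with
  $a' \in \cA(\gamma,a)$.  Over $\Gamma,i:\II$ we take $G \times \II$,
  and over $\Gamma,\phi$ the $\gamma$ with $\phi\gamma = 1$.  The rules
  for substitutions are then immediate.

  If $\Gamma \der \phi_1 \lor \dots \lor \phi_n = 1$, then every
  $\gamma$ satisfies $\phi_k\gamma = 1$ for some $k$, by the disjunction
  property of $\FF(I)$.  So compatible data over the $\Gamma,\phi_k$
  extend uniquely to $\Gamma$.  This gives the rules for systems.

  The witness for a composition at $\gamma \in G(I)$ is obtained by
  applying~(b) to the line $(\gamma,j) \in (G \times \II)(I,j)$, where
  $j$ is fresh.  Naturality and the boundary rule are the two conditions
  in~(b).
\end{proof}

\begin{remark}
  \label{rem:converse}
  Conversely, an input of~(b) is exactly a list of computable premises
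  for the composition rule over the computable context $(J,|J|)$.  To
  define~(b) on a pretype it therefore suffices to construct, from such
  premises, a computable term over the syntactic composition.  The
  construction has to commute with substitution and satisfy the boundary
  rule.
\end{remark}

\begin{lemma}
  \label{lem:formers}
  Computable types are closed under $\Pi$, $\Sigma$, $\Path$, and
  $\Glue$, and all rules for these types hold.  If the components have
  level $n$, or are thin, then the same holds for the result.  Moreover,
  $(x:A) \to B$ is thin whenever $B$ is thin, for any $A$.
\end{lemma}
\begin{proof}
  We first define pretypes.  Let $\gamma \in G(I)$ and let $w$ be a term
  of the instance at $\gamma$ of the type in question.  Below, $f$ ranges
  over substitutions $J \to I$.

  \emph{Case} $(x:A) \to B$.  A witness for $w$ is a natural family
  \[
    w'_{f,a,a'} \in \cB((\gamma f,a,a'), wf\,a),
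    \qquad a' \in \cA(\gamma f,a).
  \]

  \emph{Case} $(x:A) \times B$.  A witness is a pair of
  $a' \in \cA(\gamma,w.1)$ and $b' \in \cB((\gamma,w.1,a'),w.2)$.

  \emph{Case} $\Path^i\,A\,a_0\,a_1$.  A witness is a natural family
  $w'_{f,r} \in \cA((\gamma f,r), wf\,r)$, for $r \in \II(J)$, such that
  $w'_{f,0}$ and $w'_{f,1}$ are the given witnesses for $a_0$ and $a_1$
  at $\gamma f$.

  \emph{Case} $\Glue\,[\phi \mapsto (T,e)]\,A$.  If $\phi\gamma = 1$, we
  take $\cT(\gamma,w)$.  Otherwise a witness is a pair $(t',a')$.  Here
  $t'$ is a witness in $\cT$ for $w$ restricted to $\phi\gamma$, and
  $a' \in \cA(\gamma,\op{unglue}\,w)$.  Whenever $\phi\gamma f = 1$, we
  require that $a'f$ is the result of applying the witness for $e.1$ to
  $t'_f$.  Restriction along such an $f$ sends $(t',a')$ to $t'_f$.

  All other restriction maps act by reindexing or componentwise.  We make
  one adjustment: \emph{whenever one of the sets of families or pairs
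  just defined is a singleton, we replace it by $\{\emptyset\}$}, and
  transport all operations along the bijection.  This is done separately
  for each $(\gamma,w)$, so it commutes with substitution.

  Abstraction and application, pairing and projections, and $\op{glue}$
  and $\op{unglue}$ form and take apart these families and pairs.  (Where
  $\phi\gamma = 1$, the last two return $t'$ and apply the witness for
  $e.1$, respectively.)  They satisfy the $\beta$-, $\eta$-, and boundary
  equations, because the underlying terms do and the witnesses do by
  construction.

  The claims about size follow by inspection.  In particular, there is at
  most one family with values in subsingletons, however large its index
  set, and at most one pair of elements of subsingletons.  By the
  adjustment, the resulting sets are then subsets of $\{\emptyset\}$.

  Next we define~(b), treating $\Glue$ last.
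  In~\cite[Sections~4.5 and~6.2]{CCHM}, composition at each of these
  types is equated with an explicit expression $E$.  It is built from
  introduction and elimination forms, systems, and compositions at the
  component types.  For $\Glue$ it also uses compositions at $\Sigma$-
  and $\Path$-types formed from the components.  The proof that $E$ is
  well typed and has the required boundary uses only the rules for these
  operations, which we have already verified.  So $E$ denotes a
  computable term.  Its underlying term equals the syntactic
  composition, and it commutes with substitution.  By
  Remark~\ref{rem:converse} it defines~(b), and the equation for
  composition then holds by definition.

  We let $\op{hd}$ be the type former in question, except that for
  $\Glue$ we take the head given by $\cT$ where $\phi\gamma = 1$.

  It remains to check that the structure for $\Glue$ is $\cT$ where
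  $\phi\gamma = 1$.  For (a) and~(c) this is the definition.  For~(b), if
  $\phi$ is $1$ on the whole line, then $\forall i.\phi = 1$.  Hence $E$,
  which has the form $\op{glue}\,[1 \mapsto t_1]\,a_1$, equals $t_1$, and
  the boundary condition on $t_1$ makes it the composition in $T$
  (see~\cite[Section~6.2]{CCHM}).
\end{proof}

\begin{lemma}
  \label{lem:universes}
  There are computable types over $\U_n$ and $\Pu$, of levels $n+1$ and
  $0$, for which all rules about universes hold.
\end{lemma}
\begin{proof}
  A witness for $I \der A : \U_n$ is a structure of level $n$ on $A$.  A
  witness for $I \der A : \Pu$ is a thin structure on $A$.  Restriction
  is $\cA \mapsto \cA f$, and the heads are $\U_n$ and $\Pu$.  The levels
  are as stated by Lemma~\ref{lem:size}.

  A computable term of $\U_n$ is thus a code together with a computable
  type of level $n$ over it, and a computable term of $\Pu$ is a code
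  together with a thin one.  Decodings and inclusions leave the structure
  unchanged.  So they commute with the type formers, and the closure
  rules for $\Pi$, $\Sigma$, $\Path$, and $\Glue$ follow from
  Lemma~\ref{lem:formers}.  This includes the impredicative rule.

  We define~(b) by the right-hand side of~\eqref{eq:compU}, and likewise
  for $\U_n$.  The term $\op{equiv}^i$ is computable, since it is built
  from compositions in the line $u$ and operations covered by
  Lemma~\ref{lem:formers}.  By the same lemma the resulting $\Glue$-type
  is thin, respectively of level $n$, and it is the structure $u'(i1)$ if
  $\phi = 1$.  Hence Remark~\ref{rem:converse} applies.
\end{proof}

\begin{lemma}
  \label{lem:nat}
  There are computable types over $\N$ and $\N_0$, the first of level $0$
  and the second thin, for which all rules about these types hold.
\end{lemma}
\begin{proof}
  Terms of $\N_0$ have no witnesses.  So~(b) is vacuous, and a computable
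  term of $\N_0$ exists only if $G$ is empty, in which case every term is
  computable.

  A witness for $I \der t : \N$ is an $n \in \NN$ with
  $I \der t = \num n : \N$, where $\num n$ is the numeral.  Restriction
  keeps $n$.  Zero and successor are clear, and $\op{natrec}$ is
  interpreted by recursion on the witness.

  For~(b), let $n$ be the witness for $u_0$, and let $g \colon K \to J,i$
  satisfy $\phi g = 1$.  Let $g^+ \colon K,k \to J,i$ agree with $g$ on
  $J$ and send $i$ to a fresh name $k$.  Both $u'_g$ and $n$ are
  restrictions of $u'_{g^+}$, so $u'_g = n$.  Applying this to the
  irreducible faces below $\phi$ gives $J,i,\phi \der u = \num n : \N$.
  The equations for composition in $\N$ give
  $\comp^i\,\N\,[\phi \mapsto \num n]\,\num n = \num n$, so we can return
  $n$.  These equations also hold for the witnesses, since both sides of
  each have the same number as witness.
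\end{proof}

\begin{lemma}
  \label{lem:hits}
  There are computable types over $\sone$, $\lVert A \rVert$, and $\V$,
  of level $0$, the level of $A$, and level $1$ respectively, for which
  all rules about these types hold.
\end{lemma}
\begin{proof}
  We use the well-founded trees of~\cite[Section~2.4]{CHM}, labelled with
  terms.  A tree for a term $t$ consists of a constructor $c$, arguments
  $\vec x$ with $c\,\vec x = t$, and witnesses for these arguments.  The
  constructors include $\comp$ for $\sone$ and $\V$, and $\op{hcomp}$ for
  $\lVert A \rVert$.  We require that an interval argument is not $0$ or
  $1$ and that a face formula is not $1$.

  The witness for a recursive argument is again a tree.  For the partial
  argument of a composition it is a family of trees, as in
  Definition~\ref{def:structure}(a).  For the argument $g$ of
  $\op{sup}\,X\,g$ it is a family of trees for the terms $gf\,x$, indexed
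  by $f$, $x$, and a witness for $x$.

  Restriction acts on the arguments.  If an interval argument becomes $0$
  or $1$, or a formula becomes $1$, it returns the tree prescribed by the
  boundary equation instead.  This does not increase the height.  As
  in~\cite{CHM}, the witnesses are the trees in which, hereditarily, all
  families are natural and the two arguments of each composition agree on
  $\phi$.  On these trees restriction is functorial.  The constructors
  are then computable and satisfy their boundary equations.  The levels
  are as stated because they bound the labels and the branching.

  The eliminators, and the operation $\op{fwd}$
  of~\cite[Section~5.2]{Huber}, are defined by recursion on the height,
  simultaneously with their naturality.  The clause for a constructor is
  the right-hand side of the corresponding judgmental equation.  It calls
  the operation only on subtrees, and it produces a witness for the
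  correct term because the equation holds in the syntax.  Naturality at a
  boundary follows from the endpoints of the path cases and from the
  boundary rule for composition.  Likewise $\op{fwd}\,1$ is the identity,
  by induction on the tree.  Finally, (b) is the constructor $\comp$ for
  $\sone$ and $\V$.  For $\lVert A \rVert$ it is given by the equation
  expressing $\comp$ through $\op{hcomp}$ and $\op{fwd}$.  The heads are
  the respective type formers.
\end{proof}

\section{Soundness}
\label{sec:soundness}

\begin{theorem}[Soundness]
  \label{thm:soundness}
  Every context, type, and term of $\TT$ can be assigned a computable
  context, type, or term over it.  The assignment respects judgmental
  equality and commutes with the operations of
  Section~\ref{sec:structures}.
\end{theorem}
\begin{proof}
  By Lemmas~\ref{lem:basic} and~\ref{lem:formers}--\ref{lem:hits}, the
  computable contexts, types, and terms form a model of $\TT$.
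  Forgetting the witnesses is a morphism from this model to the syntax.
  By initiality there is a morphism in the other direction, and the
  composite on the syntax is the identity.
\end{proof}

\begin{corollary}[Canonicity]
  \label{cor:canonicity}
  Let $I$ be a context of names in $\TT$.
  \begin{enumerate}
  \item If $I \der u : \N$, then $I \der u = \num n : \N$ for a unique
    $n \in \NN$.
  \item If $I \der A$, then $A$ equals an introduced type, and all
    introduced types equal to $A$ have the same head.
  \end{enumerate}
\end{corollary}
\begin{proof}
  The cubical set assigned to $I$ is isomorphic to $|I|$, so we can
  evaluate at the identity substitution.  The witness assigned to $u$ is
  then a number $n$ with $u = \num n$.  The witness assigned to $\num m$
  is $m$, and equal terms get the same witness, so $n$ is unique.

  Likewise $A$ gets a structure, and by
  Definition~\ref{def:structure}(c) it equals an introduced type.  The
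  structure assigned to an introduced type has the head of that type as
  $\op{hd}(\id)$.  Equal types get the same structure, so the head is
  unique.
\end{proof}

The numeral can be computed by enumerating derivations.  Since terms of
$\N_0$ have no witnesses, Soundness also shows that $\TT$ is consistent.

The existence property of~\cite[Section~5.2]{Huber} has an impredicative
counterpart.  For types $A$ and $x : A \der B$ of any size, define
\[
  \exists(x:A)\,B :=
  (X : \Pu) \to \isProp\,X \to ((x:A) \to B \to X) \to X .
\]
This is a proposition in $\Pu$.

\begin{corollary}
  If $\exists(x:A)\,B$ has a closed term, then there are closed terms
  $a : A$ and $b : B(x/a)$.
\end{corollary}
\begin{proof}
  Write $E$ for this type.  Let $\mathcal{E}$ be the thin structure on
  $E$ in which every term has a witness if such $a$ and $b$ exist, and no
  term has one otherwise.  This is a witness for $E : \Pu$.  With respect
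  to $\mathcal{E}$, any proof of $\isProp\,E$ has a witness.  So does the
  canonical map $(x:A) \to B \to E$, because from $J \der a : A$ and
  $J \der b : B(x/a)$ we get closed terms by substituting $0$ for all
  names.  Apply the witness for the given term of $E$ to these three
  witnesses.  The result shows that some set of $\mathcal{E}$ is
  inhabited.
\end{proof}

\section{Extension with Resizing Rules}
\label{sec:resizing}

Let $\TT_0$ be the fragment of $\TT$ with only $\Pi$, $\Sigma$, $\Path$,
$\Glue$, $\N$, $\U_0$, and $\U_1$.  Voevodsky's rules~\cite{Voe} include
the following:
\[
  \frac{\Gamma \der A : \U_1 \qquad \Gamma \der p : \isProp\,A}
       {\Gamma \der A : \U_0}\ \text{(RR1)}
  \qquad
  \frac{}{\der (X : \U_0) \times \isProp\,X : \U_0}\ \text{(RR2)}
\]
In place of RR1 we only assume the following weaker principle.
\begin{itemize}
\item[(R)] For each closed contractible type $A : \U_1$ there are a
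  closed contractible type $\widehat A : \U_0$ and maps
  $\rin : A \to \widehat A$ and $\rout : \widehat A \to A$ such that
  $a : A \der \rout\,(\rin\,a) = a : A$.
\end{itemize}
RR1 implies (R), with $\widehat A = A$.  Any type former for resizing
propositions which satisfies the $\beta$-rule also implies (R).

We use some standard consequences of univalence~\cite{HoTT}.
Contractible types are closed under $\Sigma$, and under $\Pi$ over any
domain.  For $B : \U_0$ the type $(X : \U_0) \times \Equiv\,X\,B$ is
contractible.  Finally, $\Contr$ is contractible.  Indeed, any two
contractible types are equivalent, $\isContr\,X$ is a proposition, and
\[
  O := (n : \N) \times \Path\,\N\,0\,n
\]
is a small contractible type.

\subsection{Divergence}

In this subsection we work in $\TT_0$ with either (R) or RR2.

\begin{lemma}
  \label{lem:star}
  There are a closed small contractible type $\star$ and a family
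  $x : \star \der \El\,x : \U_0$ of contractible types with the following
  property.  From $X : \U_0$ and $c : \isContr\,X$ we get a term
  $\code X : \star$ with $\El\,\code X = X$.
\end{lemma}
\begin{proof}
  With (R), take $\star := \widehat{\Contr}$, $\El\,x := (\rout\,x).1$,
  and $\code X := \rin\,(X,c)$.  With RR2, take
  $\star := (Q : (X : \U_0) \times \isProp\,X) \times Q.1$ and
  $\El\,x := x.1.1$.  A type is contractible exactly if it is an
  inhabited proposition.  This gives $\code X$, and it shows that $\star$
  is equivalent to $\Contr$.
\end{proof}

In particular $\El\,\code\star = \star$.  For $x : \star$ and
$y : \El\,x \to \star$, the type $(a : \El\,x) \to \El\,(y\,a)$ is small
and contractible.  Fixing one proof of this, we get a code for it as a
term in $x$ and $y$.  Hence every derivation in the calculus with
$\Pi$-types and $\star : \star$ can be read in our theory, and its
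$\beta$-conversions become judgmental equalities.  We leave $\El$ and the
codes implicit in the proof of the next lemma.

The terms in that proof are those of~\cite{CoqVar}, with a function $f$
inserted to obtain a looping combinator (cf.~\cite{MR,CoqHer}).  We write
$\succ$ for the weak-head reduction of~\cite[Section~2]{Huber}.

\begin{lemma}
  \label{lem:loop}
  Let $C$ be a closed small contractible type and $\der f : C \to C$.
  One can compute from $f$ closed terms $Y_n : C$ such that
  $Y_n = f\,Y_{n+1}$ for all $n \in \NN$.  If $f$ is $\lambda y.y$, then
  $Y_n$ reduces to $Y_{n+1}$ in a positive number of steps.
\end{lemma}
\begin{proof}
  Put $T\,X := (X \to \star) \to \star$ and
  $A := (X : \star) \to (T\,X \to X) \to X$.  Define
  $\intro : T\,A \to A$, $\match : A \to T\,A$, and $\delta : A \to A$ by
  \begin{align*}
    \intro\,F &:= \lambda X\,h.\ h\,(\lambda q.\,F\,(\lambda a.\,q\,(a\,X\,h))),\\
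    \match\,a &:= a\,(T\,A)\,(\lambda H\,q.\,H\,(\lambda F.\,q\,(\intro\,F))),\\
    \delta\,a &:= \intro\,(\match\,a).
  \end{align*}
  By $\beta$-conversion we have, for $p : A \to \star$,
  \begin{equation}
    \label{eq:match}
    \match\,(\intro\,F)\,p = F\,(p \circ \delta), \qquad
    \match\,(\delta\,x)\,p = \match\,x\,(p \circ \delta).
  \end{equation}
  Define $p_0 : A \to \star$, $F_0 : T\,A$, and $x_0 := \intro\,F_0$ by
  \begin{align*}
    p_0\,x &:= (p : A \to \star) \to p\,(\delta\,x) \to \match\,x\,p \to C,\\
    F_0\,p &:= (x : A) \to p\,x \to \match\,x\,p \to C.
  \end{align*}
  By~\eqref{eq:match}, if $h : p_0\,x$ then
  $h^+ := \lambda p.\,h\,(p \circ \delta)$ has type $p_0\,(\delta\,x)$.
  Similarly, if $g : F_0\,p$ then $g^+ := \lambda x.\,g\,(\delta\,x)$ has
  type $F_0\,(p \circ \delta)$, which equals $\match\,x_0\,p$.  So we can
  define
  \begin{align*}
    l &:= \lambda p\,h\,g.\ g\,x_0\,h\,g^+
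      &&: (p : A \to \star) \to p\,x_0 \to F_0\,p \to C,\\
    g_0 &:= \lambda x\,h\,m.\ f\,(h\,p_0\,h^+\,m) &&: F_0\,p_0,\\
    h_0 &:= \lambda p.\ l\,(p \circ \delta) &&: p_0\,x_0.
  \end{align*}
  Let $h_{n+1} := h_n^+$, $g_{n+1} := g_n^+$, and
  $p_{n+1} := p_n \circ \delta$.  Then $h_n : p_n\,x_0$ and
  $g_n : F_0\,p_n$, so $Y_n := l\,p_n\,h_n\,g_n$ has type $C$.  By head
  $\beta$-steps,
  \begin{gather*}
    Y_n \succ^+ g_n\,x_0\,h_n\,g_{n+1}
    \succ^* g_0\,(\delta^n x_0)\,h_n\,g_{n+1}
    \succ^+ f\,(h_n\,p_0\,h_{n+1}\,g_{n+1}),\\
    h_n\,p_0\,h_{n+1}\,g_{n+1} \succ^+ l\,p_{n+1}\,h_{n+1}\,g_{n+1},
  \end{gather*}
  and the last term is $Y_{n+1}$.  Both claims follow.
\end{proof}

\begin{theorem}
  \label{thm:diverge}
  Extend $\TT_0$ by (R), by RR1, or by RR2.
  \begin{enumerate}
  \item There is a closed term of type $\N$ whose weak-head reduction
    does not terminate.
  \item In no further extension with recursively enumerable judgments is
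    every closed small type equal to an introduced type with a uniquely
    determined head.  New type formers may be counted as additional
    heads.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (1) Apply Lemma~\ref{lem:loop} to $C := O$ and $f := \lambda y.y$.
  Then $Y_0.1 \succ^+ Y_1.1 \succ^+ \cdots$ at type $\N$, and the
  reduction is deterministic.

  (2) We adapt the usual undecidability argument for a type of all
  types~\cite{MR}.  For $e \in \NN$, primitive recursion gives a closed
  term $\tau_e : \N \to \N$ with the following values.  If machine $e$ on
  input $e$ has not halted after $s$ steps, then $\tau_e\,\num s = 0$.
  If it has halted with output $0$, then $\tau_e\,\num s = \num 1$, and
  otherwise $\tau_e\,\num s = \num 2$.  Apply Lemma~\ref{lem:loop} to
  $C := \N \to \star$ and to the function, defined with $\op{natrec}$,
  \[
    f_e\,r\,s :=
    \begin{cases}
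      r\,(\op{S}\,s) & \text{if $\tau_e\,s$ is $0$},\\
      \code{O} & \text{if $\tau_e\,s$ is $1$},\\
      \code{\N \to O} & \text{otherwise}.
    \end{cases}
  \]
  The closed small type $X_e := \El\,(Y_0\,0)$ is computable from $e$.
  If the machine halts after exactly $s$ steps, then
  $Y_0\,0 = Y_1\,\num 1 = \dots = Y_s\,\num s = f_e\,Y_{s+1}\,\num s$.
  So $X_e$ equals the $\Sigma$-type $O$ if the output is $0$, and the
  $\Pi$-type $\N \to O$ if it is not.

  In an extension as in the statement, we could compute the head of $X_e$
  for every $e$ by enumerating derivations.  The set of $e$ for which
  this head is $\Sigma$ would then be recursive.  It would separate the
  machines with output $0$ on their own index from those with another
  output, which is impossible.
\end{proof}

\subsection{Inconsistency}
\label{sec:inconsistency}

We now work in $\TT_0$ with $\V$ and (R).  The terms $Y_n$ above vary
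with $n$.  With $\V$ we get an actual fixed point.

\begin{lemma}
  \label{lem:fix}
  For every closed small contractible type $C$ and $\der f : C \to C$
  there is a closed term $c : C$ with $c = f\,c$.
\end{lemma}
\begin{proof}
  The type $\V$ is contractible, and hence so is
  $(X : \Contr) \times (X.1 \to \V)$.  The eliminator therefore gives a
  map from $\V$ to this type which sends $\op{sup}\,X\,g$ to $(X,g)$.
  Taking components, we get $\op{idx} : \V \to \U_0$ and
  $\op{sub} : (w : \V) \to \op{idx}\,w \to \V$ with
  \[
    \op{idx}\,(\op{sup}\,X\,g) = X.1, \qquad
    \op{sub}\,(\op{sup}\,X\,g) = g.
  \]
  Apply (R) to $\V$.  For $v,w : \V$ define the small types
  \begin{align*}
    \op{Eq}\,v\,w &:= (Q : \widehat\V \to \star) \to
      \El\,(Q\,(\rin\,v)) \to \El\,(Q\,(\rin\,w)),\\
    M\,w &:= (x : \op{idx}\,w) \times \op{Eq}\,(\op{sub}\,w\,x)\,w,\\
    W &:= (u : \widehat\V) \times (M\,(\rout\,u) \to C).
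  \end{align*}
  One may read $M\,w$ as ``$w$ is an immediate subtree of itself''.
  Since $\widehat\V$ and $C$ are contractible, we have some
  $k : \isContr\,W$.  Put
  \[
    \Delta := \op{sup}\,(W,k)\,(\lambda s.\,\rout\,s.1), \qquad
    D := M\,\Delta .
  \]
  Then $D = (s : W) \times \op{Eq}\,(\rout\,s.1)\,\Delta$.  Let
  $Q_0\,u := \code{M\,(\rout\,u) \to C}$.  Since $\rout\,(\rin\,v) = v$,
  we have $\El\,(Q_0\,(\rin\,v)) = M\,v \to C$ for all $v : \V$.  So the
  following terms are well typed:
  \begin{align*}
    \op{roll} &:= \lambda n.\,((\rin\,\Delta, n),\ \lambda Q\,y.\,y)
      &&: (D \to C) \to D,\\
    \op{unroll} &:= \lambda d.\ d.2\ Q_0\ d.1.2
      &&: D \to (D \to C).
  \end{align*}
  They satisfy $\op{unroll}\,(\op{roll}\,n) = n$.  Put
  $\omega := \lambda d.\,f\,(\op{unroll}\,d\,d)$ and
  $c := \omega\,(\op{roll}\,\omega)$.  Then
  \[
    c = f\,(\op{unroll}\,(\op{roll}\,\omega)\,(\op{roll}\,\omega))
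      = f\,(\omega\,(\op{roll}\,\omega)) = f\,c . \qedhere
  \]
\end{proof}

Up to a path, every map on a contractible type has a fixed point.  A
judgmental fixed point of a map on a $\Sigma$-type says more, because it
lets us compare the second components without any transport.

\begin{theorem}
  \label{thm:inconsistent}
  The theory $\TT_0$ with $\V$ and (R) has a closed term of type
  $\Path\,\N\,0\,1$.  In particular, $\TT$ with RR1 is inconsistent.
\end{theorem}
\begin{proof}
  The type $Z := (X : \U_0) \times \Equiv\,X\,(\N \times \N)$ is
  contractible.  The map $\op{swap}\,y := (y.2,y.1)$ is an equivalence of
  $\N \times \N$.  Let $s : Z \to Z$ keep the first component and compose
  the equivalence with $\op{swap}$.  Apply Lemma~\ref{lem:fix} to
  $C := \widehat Z$ and $f := \rin \circ s \circ \rout$.  For the fixed
  point $c$, the term $z := \rout\,c$ satisfies
  \[
    z = \rout\,(\rin\,(s\,z)) = s\,z .
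  \]
  Let $e : z.1 \to \N \times \N$ be the function underlying $z.2$.  Then
  $e = \op{swap} \circ e$, so $(e\,x).1 = (e\,x).2$ for all $x : z.1$.
  Since $e$ is an equivalence, there is an $x$ with a path from $(0,1)$
  to $e\,x$.  Its two projections are paths from $0$ to $(e\,x).1$ and
  from $1$ to $(e\,x).2$.  They have the same endpoint, so they give a
  path from $0$ to $1$.
\end{proof}

The proof resizes only three closed types: $\Contr$, $\V$, and $Z$.  They
are contractible, so $\TT$ already proves each of them equivalent to a
small type.  Making the three retractions judgmental thus turns a theory
with canonicity into an inconsistent one.

\begin{remark}
  \leavevmode
  \begin{enumerate}
  \item This section uses univalence, but no cubical computation rule.
    Theorem~\ref{thm:inconsistent} therefore also holds in the type
    theory of~\cite{HoTT}, where $\V$ computes judgmentally on point
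    constructors.  If univalence and function extensionality are assumed
    as variables, then Theorem~\ref{thm:diverge}(1) gives an open term
    without weak-head normal form in plain Martin-L\"of type theory with
    RR1 or RR2.
  \item RR2 leads to a contradiction as well, if we have the circle and
    form $\V$ with $X : \star$ and $g : \El\,X \to \V$.  This $\V$ is
    small, so Lemma~\ref{lem:fix} holds with $\widehat\V = \V$.  Take
    $C := (z : \sone) \times \Path\,\sone\,\op{base}\,z$ and
    $f\,(z,p) := (z,\op{loop} \cdot p)$.  A fixed point gives
    $p = \op{loop} \cdot p$.  So $\op{loop}$ is path-equal to the constant
    path, which contradicts~\cite[Lemma~6.4.1]{HoTT}.
  \end{enumerate}
\end{remark}

\section{Conclusion}

Canonicity for cubical type theory holds in the presence of a small,
impredicative, univalent universe.  This gives computational meaning to
resizing for double-negation stable propositions.  Canonicity does not
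survive Voevodsky's rules, or any resizing of contractible types with a
judgmental $\beta$-rule.

Our proof of inconsistency needs $\V$, and we do not know whether
$\TT_0$ with RR1 alone is consistent.  For that theory we have shown that
evaluation diverges and that canonicity for types fails.  We have not
shown that the divergent natural number, which is path-equal to $0$, is
judgmentally different from $0$.  A fixed-point combinator in the
calculus with $\star : \star$ would settle the matter, since it could
replace Lemma~\ref{lem:fix} in the proof of
Theorem~\ref{thm:inconsistent}.

On the positive side, we have not proved normalization for $\TT$, and our
universe $\Pu$, unlike that of~\cite{Uemura}, is not assumed to contain
$\N$.  It also remains open whether the full resizing axiom has a
computational interpretation of some other kind.  By
Theorem~\ref{thm:diverge}, such an interpretation cannot both validate
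$\rout\,(\rin\,a) = a$ judgmentally and have canonicity for types.

\end{document}
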